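\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=24mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathbf E}
\def\T{\mathsf T}
\def\HH{\mathcal H}
\def\DD{\mathcal D^\star}

\begin{document}

\title{High-contrast diffusion in an arbitrary ergodic medium:\\
semigroup convergence and the quenched invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We homogenize the double porosity diffusion when the poorly conducting phase is an arbitrary stationary ergodic measurable set. We identify the limit Markov process and prove that, almost surely, the semigroups converge and the extended process started at the origin converges in the space of continuous paths. No geometric, mixing or moment assumption is made.
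\end{abstract}

\section{Introduction}

This paper concerns a particle diffusing in a random two-phase medium with a microstructure of size $\eps$. The conductivity equals $1$ in one phase (the fractures) and $\eps^2$ in the other (the blocks). We describe the motion of the particle, and the associated semigroup, as $\eps\to0$.

For periodic media the limit equation and its memory term were derived in \cite{ADH}, and then studied by two-scale convergence in \cite{Al,Zh}. General periodic degeneracies were treated in \cite{KS} under a Poincar\'e type decomposition assumption. Random media with uniformly bounded and uniformly separated blocks were considered in \cite{BMP,CCV1,CCV2}. Our starting point is the work of Amaziane, Piatnitski and Zhizhina \cite{APZ}. They restore the Markov property in the limit by recording the position of the particle inside a block, and prove almost sure convergence of the semigroups in $L^2$. Their blocks are uniformly separated copies of finitely many $C^2$ domains.

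The weakest assumptions that we know of are those of Bonhomme, Duerinckx and Gloria \cite{BDG}, who homogenize the resolvent problem in bounded Lipschitz domains. They require bounded Lipschitz blocks with connected complement, an extension operator from $H^1$ to $W^{1,p}$ for some $p>1$, and uniform $L^{p'}$ elliptic estimates in the blocks. Convergence in path space was obtained in \cite{PZ1,PZ2} for jump processes in periodic high-contrast media.

Our goal is to remove all assumptions on the geometry, and to pass from convergence in $L^2$ to convergence from a fixed starting point. We show that in every stationary ergodic medium the limit is a diffusion $(X,\kappa)$ with
$$
dX_t=\sqrt{2\Theta(\kappa_t)}\,d\mathsf W_t ,
$$
where $\kappa$ is an autonomous reversible diffusion and $\mathsf W$ is an independent Brownian motion. Theorem \ref{t_main} is the almost sure convergence of the semigroups, in $\R^d$ and in domains. Theorem \ref{t_ip} is the quenched invariance principle for the extended process. We have not found the second statement in the literature even for the media of \cite{APZ}. When the fractures are connected, the limit reduces to the known one. Our results are qualitative and concern scalar equations; for error estimates under stronger assumptions see \cite{BDG}.

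Quenched invariance principles in degenerate ergodic media are usually derived from local regularity estimates, which need moments of the inverse conductivity \cite{CD,BS}. Here these moments blow up as $\eps\to0$. We work instead with the resolvent corrector of Kipnis and Varadhan \cite{KV}, and control it almost surely by square functions, in the spirit of \cite{St,DL,CP}. The criteria of \cite{DL,CP} concern a fixed generator and need a strengthened spectral condition, which is not available to us. Two ingredients take its place. The first is a maximal inequality with respect to the contrast, uniform over killing potentials. The second is an energy estimate for a corrector whose killing potential is the energy density of the limit flux.

\section{Problem setup}\label{s_setup}

Let $(\Omega,\mathcal F,\mathbf P)$ be a standard probability space with a jointly measurable, measure preserving, ergodic action $\tau_y$, $y\in\R^d$, $d\ge1$. Fix \emph{any} set $\mathcal G\in\mathcal F$. The blocks form the set $G^\omega=\{y:\tau_y\omega\in\mathcal G\}$. For $0<\eps\le1$ put
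\begin{equation}\label{Aeps}
\chi=\mathbf 1_{\Omega\setminus\mathcal G},\qquad a_\eps=\chi+\eps^2(1-\chi),\qquad
A^\omega_\eps=\mathrm{div}\big(a_\eps(\tau_{x/\eps}\omega)\nabla\big).
\end{equation}
Examples include Poisson unions of overlapping balls of any intensity, level sets of ergodic random fields, and arbitrary periodic measurable sets. Another example is the union of the occupied cubes in Bernoulli site percolation, for any value of the parameter and without the truncation and smoothing used in \cite{APZ}.

Let $O\subset\R^d$ be an open set such that
\begin{equation}\label{condO}
\text{no point of }\partial O\text{ is a Lebesgue density point of }\overline O .
\end{equation}
This holds for $O=\R^d$ and for Lipschitz domains. We denote by $T^\omega_\eps(t)$ the semigroup in $L^2(O)$ generated by $A^\omega_\eps$ with form domain $H^1_0(O)$.

Fix a countable set $\mathcal C\ni1$ of bounded nonnegative functions whose span is dense in $L^2(\Omega)$. Let $\mathcal S$ be the span of the products $\varphi(x)f(\omega)$ with $\varphi\in C_c(O)$ and $f\in\mathcal C$. For $F\in\mathcal S$ set $\pi^\omega_\eps F(x)=F(x,\tau_{x/\eps}\omega)$. For $u_\eps\in L^2(O)$ and $F\in L^2(O\times\Omega)$ we write $u_\eps\to F$ if
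$$
\|u_\eps\|_{L^2(O)}\to\|F\|_{L^2(O\times\Omega)},\qquad (u_\eps,\pi_\eps^\omega F')\to(F,F')\quad\text{for all }F'\in\mathcal S .
$$
This is strong stochastic two-scale convergence, cf.\ \cite{ZP}. By the ergodic theorem, almost surely (a.s.) $\pi^\omega_\eps F\to F$ for all $F\in\mathcal S$. For such $\omega$, the relation $u_\eps\to F$ implies $\|u_\eps-\pi^\omega_\eps F'\|\to\|F-F'\|$ for all $F'\in\mathcal S$. Hence two families with the same limit differ by $o(1)$ in $L^2(O)$.

For functions on $\Omega$, $\|\cdot\|$ is the $L^2$ norm, $\nabla$ is the generator of $\tau$, and $H^1(\Omega)$ is its domain, see \cite[Ch.~7]{JKO}. The chain rule holds in $H^1(\Omega)$, and $\E\nabla u=0$. Bounded functions with bounded gradient and continuous realizations are dense in $H^1(\Omega)$. We put
$$
D_\eps u=\eps^{-1}\sqrt{a_\eps}\,\nabla u=(\eps^{-1}\chi+1-\chi)\nabla u .
$$

For fixed $\eps$ the operator $A^\omega_\eps$ is uniformly elliptic. It generates a diffusion $X^\eps$ in $\R^d$ from every starting point $x$, with law $P^\eps_x$ and expectation $E^\eps_x$; we omit $\omega$ from the notation. The environment process $\eta^\eps_t=\tau_{X^\eps_t/\eps}\omega$ is a $\mathbf P$-symmetric Markov process with Dirichlet form $\E|D_\eps u|^2$ on $H^1(\Omega)$, see \cite{Os}. We use three standard facts, all of which concern $\eps$ away from $0$.

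\medskip\noindent
{\bf (F1)} Let $\lambda>0$ and let $m:\Omega\to[\lambda,\infty]$ be measurable. With the convention $\infty\cdot0=0$, put
$$
\HH_m=\{u\in H^1(\Omega):\E[mu^2]<\infty\},\qquad (u,\phi)_{m,\eps}=\E[mu\phi+D_\eps u\cdot D_\eps\phi],
$$
$$
R^m_\eps f(\omega)=E^\eps_0\int_0^\infty \exp\Big(-\int_0^tm(\eta^\eps_s)\,ds\Big)f(\eta^\eps_t)\,dt .
$$
The operator $R^m_\eps$ is symmetric, preserves positivity, and $R^m_\eps1\le1/\lambda$. If $\E[f^2/m]<\infty$, then $R^m_\eps f$ is the unique $u\in\HH_m$ such that $(u,\phi)_{m,\eps}=\E[f\phi]$ for all $\phi\in\HH_m$. For bounded $m$ this is the Feynman--Kac formula. The general case follows from $m\wedge n$ by monotone convergence.

\medskip\noindent
{\bf (F2)} Let $\xi\in\R^d$, $u\in H^1(\Omega)$, $f\in L^1(\Omega)$ and $\Gamma=\sqrt{a_\eps}\,\xi+D_\eps u$. Suppose that $\E[\Gamma\cdot D_\eps\phi+f\phi]=0$ for all bounded $\phi\in H^1(\Omega)$. Then for a.e.\ $\omega$, under $P_0^\eps$, the process $u(\eta^\eps_t)$ has a continuous modification, and
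$$
\xi\cdot X^\eps_t+u(\eta^\eps_t)-u(\omega)-\int_0^tf(\eta^\eps_s)\,ds
$$
is a continuous local martingale with bracket $2\int_0^t|\Gamma|^2(\eta^\eps_s)\,ds$. Mutual brackets are obtained by polarization. Indeed, $A_\eps^\omega$ maps the $H^1_{\rm loc}$ function $\xi\cdot x+u(\tau_{x/\eps}\omega)$ to $f(\tau_{x/\eps}\omega)\in L^1_{\rm loc}$. The Fukushima decomposition \cite[Section 5.5]{FOT} gives the assertion for a.e.\ starting point, and stationarity gives it at the origin for a.e.\ $\omega$.

\medskip\noindent
{\bf (F3)} For each $\omega$, the law of $X^\eps/\eps$ under $P_0^\eps$ is weakly continuous in $\eps\in(0,1]$, and its transition density has Gaussian upper bounds locally uniformly in $\eps$. This follows from \cite{Str}, since the coefficient $\eps^{-2}a_\eps(\tau_y\omega)$ is locally uniformly elliptic and continuous in $\eps$ in the supremum norm.

\section{The limit operator}

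The additional component of the limit process is built from the functions that do not vary along the fractures:
$$
K=\{u\in H^1(\Omega):\ \chi\nabla u=0\}.
$$
This closed subspace contains the constants and is stable under Lipschitz maps. Choose $U_1,U_2,\ldots\in K$, with $0\le U_k\le1$, whose span is dense in $K$. Let $\iota=(U_k)_{k\ge1}:\Omega\to[0,1]^{\mathbb N}$. Let $\mu$ be the law of $\iota$ and $\DD$ its compact support. The $\sigma$-algebra $\mathcal K$ generated by $\iota$ is, up to null sets, the one generated by $K$. We identify $\mathcal K$-measurable functions with functions on $\DD$, and write $\bar f=\E[f\,|\,\mathcal K]$.

Polynomials in the $U_k$ are dense both in $K$ and in $C(\DD)$. Hence $\E|\nabla u|^2$, with domain $K$, is a regular Dirichlet form in $L^2(\DD,\mu)$. It is strongly local, since $\nabla u=0$ a.e.\ on each level set of $u$. It is conservative, since $1\in K$. By \cite[Theorem 7.2.2]{FOT} it defines a reversible diffusion $\kappa$ on $\DD$, whose generator we call $L$.

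For $\xi\in\R^d$ let $\Gamma^\xi$ be the orthogonal projection of $\chi\xi$ onto the space
\begin{equation}\label{sol}
\{\Gamma\in L^2(\Omega)^d:\ \Gamma=\chi\Gamma,\ \ \E[\Gamma\cdot\nabla\phi]=0\text{ for all }\phi\in H^1(\Omega)\}.
\end{equation}
The periodic counterparts of $K$ and \eqref{sol} appear in \cite{KS}. By the definition of the projection,
\begin{equation}\label{approx}
\inf\big\{\|\chi(\xi+\nabla g)-\Gamma^\xi\|:\ g\in H^1(\Omega),\ g\text{ and }\nabla g\text{ bounded}\big\}=0 .
\end{equation}
Define a symmetric matrix function $\Theta$ on $\DD$ by
\begin{equation}\label{theta}
\xi\cdot\Theta\xi=\E\big[\,|\Gamma^\xi|^2\,\big|\,\mathcal K\big].
\end{equation}
If $u\in K$ is bounded, then $u\Gamma^\xi$ belongs to \eqref{sol}, so $\E[u|\Gamma^\xi|^2]=\E[u\,\Gamma^\xi\cdot\xi]$. Thus $\xi\cdot\Theta\xi=\E[\Gamma^\xi\cdot\xi\,|\,\mathcal K]\le|\xi|(\xi\cdot\Theta\xi)^{1/2}$, and $0\le\Theta\le\mathbb I$.

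Let $\mathsf W$ be a standard Brownian motion independent of $\kappa$, and set
\begin{equation}\label{limproc}
X_t=x+\int_0^t\sqrt{2\Theta(\kappa_s)}\,d\mathsf W_s .
\end{equation}
The pair $(X,\kappa)$ is a Markov process, reversible with respect to $dx\otimes\mu$. We write $\mathsf E_{x,\omega}$ for the expectation when it starts at $(x,\iota(\omega))$. If $\sigma_O$ is the exit time of $X$ from $O$, the limit semigroup is
$$
T(t)F(x,\omega)=\mathsf E_{x,\omega}\big[\bar F(X_t,\kappa_t);\ t<\sigma_O\big],\qquad F\in L^2(O\times\Omega),\quad t>0.
$$
These operators are self-adjoint contractions. On the subspace $L^2(O\times\DD)$ the semigroup is strongly continuous, and we denote its generator by $A$. For $O=\R^d$,
\begin{equation}\label{A}
A=\Theta\cdot\nabla_x\nabla_x+L ,
\end{equation}
in the sense that the Fourier transform in $x$ turns $A$ into the family of operators $L-\xi\cdot\Theta\xi$.

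We now compare \eqref{A} with the known limit. Put $\alpha_0=\E\chi$ and $\xi\cdot\Theta_0\xi=\inf_{g\in H^1(\Omega)}\E[\chi|\xi+\nabla g|^2]$. Let $-\Delta_{\mathcal G}$ be the operator in $L^2(\mathcal G)$ associated with the form $\E|\nabla u|^2$ on $K_0=\{u\in H^1(\Omega):\chi u=0\}$.

\begin{lemma}\label{l_conn}
Assume that $\alpha_0>0$, that a.s.\ $G^\omega$ is open, and that a.s.\ its complement differs from a connected open set by a null set. Then $\Omega\setminus\mathcal G$ is an atom of $\mathcal K$, every measurable subset of $\mathcal G$ belongs to $\mathcal K$ up to a null set, and $\Theta=\alpha_0^{-1}\Theta_0\chi$. For $O=\R^d$ and $\lambda>0$, the solution of $(\lambda-A)U=F$ is $U=U_0(x)+V(x,\omega)$, where $V(x,\cdot)\in K_0$ and
\begin{equation}\label{system}
\lambda\E U-\Theta_0\cdot\nabla\nabla U_0=\E F,\qquad (\lambda-\Delta_{\mathcal G})V=F-\lambda U_0\ \text{ on }\mathcal G .
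\end{equation}
\end{lemma}

\begin{proof}
The realizations of $u\in K$ are constant outside $G^\omega$. The constant is shift invariant, hence deterministic. So $K=\R\oplus K_0$. Let $r(\omega)$ be the largest $r\le1$ such that the ball $B_r(0)$ lies in $G^\omega$ up to a null set. This function is Lipschitz along the orbits, positive on $\mathcal G$, and zero a.e.\ outside $\mathcal G$. Therefore $r\phi\in K_0$ for all bounded $\phi\in H^1(\Omega)$, which proves the assertions on $\mathcal K$. The formula for $\Theta$ follows from \eqref{theta}. To get \eqref{system}, take the Fourier transform in $x$ and test the equation with $1$ and with the elements of $K_0$.
\end{proof}

In the media of \cite{APZ}, $\Delta_{\mathcal G}$ acts as the Dirichlet Laplacian in each block. If $F$ depends on $\omega$ only through the type of the block and the position in it, then \eqref{system} is the resolvent equation for the limit operator of \cite{APZ}, with the diffusion matrix there normalized as $\alpha_0^{-1}\Theta_0$. If $F=F(x)$ and $\mathsf v=(\lambda-\Delta_{\mathcal G})^{-1}1$, then \eqref{system} gives
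$(1-\lambda\E\mathsf v)(\lambda U_0-F)=\Theta_0\cdot\nabla\nabla U_0$.
For $\lambda=1$ this has the form of the homogenized equation of \cite{BDG}.

\section{The semigroup convergence}

\begin{theorem}[Main theorem]\label{t_main}
Let $\mathcal G\in\mathcal F$ be arbitrary, and let $O$ satisfy \eqref{condO}. For a.e.\ $\omega$ the following holds. If $F\in L^2(O\times\Omega)$ and $u_\eps\to F$, then
$$
T^\omega_\eps(t)u_\eps\to T(t)F\qquad\text{for all }t>0 .
$$
\end{theorem}

\begin{remark}\rm
The embeddings used in \cite{APZ} are uniformly bounded. On products of a function from $C_c(\R^d)$ and a continuous function of the type of the block and the position in it, they differ from $\pi^\omega_\eps$ by $o(1)$. Including a countable dense family of such functions in $\mathcal C$, we see that these embeddings map each $F$ to a family converging to $F$. Thus Theorem \ref{t_main} and Lemma \ref{l_conn} contain the main theorem of \cite{APZ}.
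\end{remark}

We deduce Theorem \ref{t_main} from a statement about one trajectory. Fix bounded nonnegative measurable functions $f_1,\ldots,f_n$ on $\Omega$, and put
$$
\kappa^\eps_t=\iota(\eta^\eps_t),\qquad I^\eps_t=\Big(\int_0^tf_l(\eta^\eps_s)\,ds\Big)_{l\le n},\qquad
I_t=\Big(\int_0^t\bar f_l(\kappa_s)\,ds\Big)_{l\le n}.
$$

\begin{theorem}[Quenched invariance principle]\label{t_ip}
Let $\mathcal G\in\mathcal F$ be arbitrary. For a.e.\ $\omega$, the law of $(X^\eps,\kappa^\eps,I^\eps)$ under $P^\eps_0$ converges weakly in $C([0,\infty);\R^d\times\DD\times\R^n)$, as $\eps\to0$, to the law of $(X,\kappa,I)$ started at $(0,\iota(\omega),0)$. In particular, for a.e.\ $\omega$,
$$
E^\eps_0F(X^\eps_t,\kappa^\eps_t)\to\mathsf E_{0,\omega}F(X_t,\kappa_t)\qquad\text{for all }F\in C_b(\R^d\times\DD),\ t\ge0 .
$$
\end{theorem}

The proof rests on three propositions. The first of them gives a meaning to $\kappa^\eps$ as a continuous process.

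\begin{proposition}\label{p_cont}
For a.e.\ $\omega$ and all $\eps\in(0,1]$, the process $\kappa^\eps$ has a continuous modification under $P_0^\eps$, and the law of $(X^\eps,\kappa^\eps,I^\eps)$ is weakly continuous in $\eps$.
\end{proposition}

It is therefore enough to prove Theorem \ref{t_ip} along rational $\eps$. From now on, unless stated otherwise, suprema and a.s.\ limits in $\eps$ are taken over rational values. We write $\zeta_\eps=o_P(1)$ if, for a.e.\ $\omega$, $P^\eps_0(|\zeta_\eps|>\delta)\to0$ for every $\delta>0$. The letter $\T$ denotes an arbitrary finite time.

For $m$ and $f$ as in (F1), let $R^m_0f$ be the unique $u\in K\cap\HH_m$ such that
$$
\E[mu\phi+\nabla u\cdot\nabla\phi]=\E[f\phi]\qquad\text{for all }\phi\in K\cap\HH_m .
$$
Here $m$ and a bounded $f$ can be replaced by $\bar m$ and $\bar f$. So for bounded $f$ the Feynman--Kac formula gives
\begin{equation}\label{FK0}
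R^m_0f(\omega)=\mathsf E_{0,\omega}\int_0^\infty\exp\Big(-\int_0^t\bar m(\kappa_s)\,ds\Big)\bar f(\kappa_t)\,dt .
\end{equation}

\begin{proposition}\label{p_max}
{\rm (a)} Let $m:\Omega\to[\lambda,\infty]$ and $\E[f^2/m]<\infty$. Then, with an absolute constant $C$,
$$
\E\sup_\eps|R^m_\eps f|^2\le C\lambda^{-1}\E[f^2/m].
$$
Moreover $R^m_\eps f\to R^m_0f$ a.s., and $\sup_{\eps\le r}|\chi D_\eps R^m_\eps f|\to0$ in $L^2(\Omega)$ as $r\to0$.

{\rm (b)} If the functions $f_\eps$ are uniformly bounded and $f_\eps\to f$ a.s., then $R^\lambda_\eps|f_\eps-f|\to0$ a.s.

{\rm (c)} If $Z_\eps\ge0$ and $\E\sup_{\eps\le r}Z_\eps\to0$ as $r\to0$, then $\int_0^\T Z_\eps(\eta^\eps_t)\,dt=o_P(1)$.

{\rm (d)} If $0\le Z\in L^1(\Omega)$, then for a.e.\ $\omega$ the processes $\int_0^tZ(\eta^\eps_s)\,ds$ under $P^\eps_0$ are tight in $C[0,\infty)$.
\end{proposition}

Propositions \ref{p_cont} and \ref{p_max} are proved in Appendix 1.

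Next we introduce the corrector. Fix $\xi\in\R^d$, and put $\Gamma=\Gamma^\xi$ and $m=1+|\Gamma|^2\in L^1(\Omega)$. Let $v_\eps\in\HH_m$ be the solution of
\begin{equation}\label{corr}
\E[mv_\eps\phi+\Gamma_\eps\cdot D_\eps\phi]=0\quad\text{for all }\phi\in\HH_m,\qquad
\text{where}\quad\Gamma_\eps=\sqrt{a_\eps}\,\xi+D_\eps v_\eps .
\end{equation}

\begin{proposition}\label{p_corr}
We have
\begin{equation}\label{corr1}
\int_0^\T|\Gamma_\eps-\Gamma|^2(\eta^\eps_t)\,dt=o_P(1),
\end{equation}
\begin{equation}\label{corr2}
\max_{t\le\T}|v_\eps(\eta^\eps_t)|+\int_0^\T(m|v_\eps|)(\eta^\eps_t)\,dt=o_P(1).
\end{equation}
\end{proposition}

The proof is given in Appendix 2.

\begin{proof}[Proof of Theorem \ref{t_ip}]
\emph{Step 1. Tightness of $(X^\eps,I^\eps)$.}
By (F2),
$$
M^\eps_t=\xi\cdot X^\eps_t+v_\eps(\eta^\eps_t)-v_\eps(\omega)-\int_0^t(mv_\eps)(\eta^\eps_s)\,ds
$$
is a continuous local martingale with bracket $2\int_0^t|\Gamma_\eps|^2(\eta^\eps_s)\,ds$. Propositions \ref{p_corr} and \ref{p_max}(d), with the Cauchy--Schwarz inequality, give
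\begin{equation}\label{mart}
\max_{t\le\T}|M^\eps_t-\xi\cdot X^\eps_t|=o_P(1),\qquad
\int_0^\T\big||\Gamma_\eps|^2-|\Gamma|^2\big|(\eta^\eps_t)\,dt=o_P(1).
\end{equation}
Thus a.s.\ the brackets are tight in $C[0,\infty)$ along every sequence $\eps\to0$. So are the processes $M^\eps$, being Brownian motions evaluated at their brackets. Taking for $\xi$ the basis vectors, we obtain tightness of $X^\eps$. The paths of $I^\eps$ are uniformly Lipschitz.

\smallskip
\emph{Step 2. Laplace transforms.}
Let $\lambda>0$, and let $V\ge0$ and $f$ be bounded. Put
$$
\mathcal U_\eps f(\omega)=E^\eps_0\int_0^\infty\exp\Big(-\lambda t+i\xi\cdot X^\eps_t-\int_0^tV(\eta^\eps_s)\,ds\Big)f(\eta^\eps_t)\,dt .
$$
Define $\mathcal U_0f$ in the same way in terms of $X$, $\bar V(\kappa)$ and $\bar f(\kappa)$. We claim that
\begin{equation}\label{Uconv}
\mathcal U_\eps f\to\mathcal U_0f\quad\text{a.s.}
\end{equation}
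Let $q=\lambda+V+|\Gamma|^2$ and $w_\eps=R^q_\eps f$, so that $|w_\eps|\le\|f\|_\infty/\lambda$. Conditioning on $\kappa$ and using \eqref{theta}, \eqref{limproc} and \eqref{FK0}, we find $\mathcal U_0f=R^q_0f$. By Proposition \ref{p_max}(a), $w_\eps\to\mathcal U_0f$ a.s. It remains to compare $w_\eps$ with $\mathcal U_\eps f$.

By (F2), the process $w_\eps(\eta^\eps_t)-w_\eps(\omega)-\int_0^t(qw_\eps-f)(\eta^\eps_s)\,ds$ is a continuous local martingale. Its maximum modulus on $[0,\T]$ is bounded in probability by Proposition \ref{p_max}(d). Hence so is its bracket $2\int_0^\T|D_\eps w_\eps|^2(\eta^\eps_t)\,dt$. Let $\Lambda_t=\exp(-\lambda t+iM^\eps_t-\int_0^tV(\eta^\eps_s)\,ds)$. By It\^o's formula,
\begin{equation}\label{ito}
\Lambda_tw_\eps(\eta^\eps_t)+\int_0^t\Lambda_s\,(f-r_\eps)(\eta^\eps_s)\,ds
\end{equation}
is a local martingale, where
$$
r_\eps=(|\Gamma|^2-|\Gamma_\eps|^2)w_\eps+2i(\Gamma_\eps-\Gamma)\cdot D_\eps w_\eps+2i\,\Gamma\cdot\chi D_\eps w_\eps .
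$$
We have $\int_0^\T|r_\eps|(\eta^\eps_t)\,dt=o_P(1)$. For the first term this is \eqref{mart}. For the second it follows from \eqref{corr1} and the bound on the bracket. For the third it follows from Proposition \ref{p_max}(a),(c).

Let $S$ be the minimum of $\T$ and the time at which $\int_0^t|r_\eps|(\eta^\eps_s)\,ds$ reaches $1$. Up to time $S$ the process \eqref{ito} is bounded, so its expectation at time $S$ equals $w_\eps(\omega)$. Both $P^\eps_0(S<\T)$ and $E_0^\eps\int_0^S|r_\eps|(\eta^\eps_t)\,dt$ tend to $0$. By \eqref{mart} we may replace $M^\eps$ with $\xi\cdot X^\eps$ in the limit. Therefore
$$
\limsup_{\eps\to0}|w_\eps-\mathcal U_\eps f|\le2\lambda^{-1}e^{-\lambda\T}\|f\|_\infty\quad\text{a.s.},
$$
and \eqref{Uconv} follows on letting $\T\to\infty$.

\smallskip
\emph{Step 3. The limit of $(X^\eps,I^\eps)$.}
Take rational parameters $\lambda_k>0$, $\xi_k\in\mathbb Q^d$, $c_k\in\mathbb Q_+^n$, $k\le p$. Let $\mathcal U^k_\eps$ be the corresponding operators with $V=\sum_lc_{kl}f_l$. Since $|\mathcal U^k_\eps f|\le R^{\lambda_k}_\eps|f|$, induction based on \eqref{Uconv} and Proposition \ref{p_max}(b) gives
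$\mathcal U^1_\eps\cdots\mathcal U^p_\eps1\to\mathcal U^1_0\cdots\mathcal U^p_01$ a.s.
By the Markov property the left-hand side equals
$$
E^\eps_0\int\limits_{0=t_0<t_1<\dots<t_p}\prod_{k=1}^p
e^{-\lambda_k(t_k-t_{k-1})+i\xi_k\cdot(X^\eps_{t_k}-X^\eps_{t_{k-1}})-c_k\cdot(I^\eps_{t_k}-I^\eps_{t_{k-1}})}\,dt_1\cdots dt_p ,
$$
and the right-hand side is the same expression for $(X,I)$. These are expectations of countably many bounded continuous functionals on the set of paths that start at $0$ and have nondecreasing $I$-components. They determine a law on that set, by uniqueness of the Fourier and Laplace transforms and continuity of the paths. With Step 1, this proves that a.s.\ $(X^\eps,I^\eps)$ converges in law to $(X,I)$.

\smallskip
\emph{Step 4. The component $\kappa^\eps$.}
Let $U=U_k$, $\gamma^\eps_t=U(\eta^\eps_t)$ and $\gamma_t=U(\kappa_t)$. We may include $U$ among the $f_l$. For $0\le a<b$ put
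$$
\ell_\eps(a,b)=E^\eps_0\max_{[a,b]}\gamma^\eps,\qquad \ell(a,b)=\mathsf E_{0,\omega}\max_{[a,b]}\gamma .
$$
For $0<\delta<b-a$ we have
\begin{equation}\label{maxav}
\max_{[a,b]}\gamma^\eps\ \ge\ \max_{a\le t\le b-\delta}\ \frac1\delta\int_t^{t+\delta}\gamma^\eps_s\,ds .
\end{equation}
The right-hand side is a continuous functional of $I^\eps$. Letting $\eps\to0$ and then $\delta\to0$, we get $\liminf\ell_\eps\ge\ell$.

For rational $c$ let $m_c=1$ on $\{U\le c\}$ and $m_c=\infty$ elsewhere. Then
$$
R^{m_c}_\eps1=\int_0^\infty e^{-b}P^\eps_0\big(\max_{[0,b]}\gamma^\eps\le c\big)\,db,\qquad
R^1_\eps R^{m_c}_\eps1=\iint_{0<a<b}e^{-b}P^\eps_0\big(\max_{[a,b]}\gamma^\eps\le c\big)\,da\,db .
$$
By Proposition \ref{p_max}(a),(b) and \eqref{FK0}, both quantities converge a.s.\ to their analogues for $\gamma$. They are monotone in $c$, so we can integrate over $c\in[0,1]$. This shows that the integrals of $e^{-b}\ell_\eps(0,b)$ and of $e^{-b}\ell_\eps(a,b)$ converge to the corresponding integrals for $\ell$. Since $\liminf\ell_\eps\ge\ell$, the integrands converge in $L^1$. As $\ell_\eps$ increases with the interval and $\ell$ is continuous, $\ell_\eps(a,b)\to\ell(a,b)$ for all $0\le a<b$.

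Consequently the nonnegative difference of the two sides of \eqref{maxav} tends to $0$ in mean, as $\eps\to0$ and then $\delta\to0$. The same argument for $1-U$ deals with the minima. Hence the oscillations of $\gamma^\eps$ on any finite family of intervals converge jointly in law to those of $\gamma$. Since $\gamma$ is continuous, $\gamma^\eps$ is tight in $C[0,\infty)$ along every sequence $\eps\to0$.

This holds for every $k$, so $(X^\eps,\kappa^\eps,I^\eps)$ is tight. Step 3, applied with any finite number of the $U_k$ among the $f_l$, identifies the joint limit law of $X^\eps$, $I^\eps$ and the primitives of the coordinates of $\kappa^\eps$. A continuous path is determined by its primitive, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
In this proof $\eps$ takes all values in $(0,1]$. It suffices to show that, a.s.,
\begin{equation}\label{matrix}
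(\pi^\omega_\eps F',T^\omega_\eps(t)\pi^\omega_\eps F)\to(F',T(t)F)\qquad\text{for all }F,F'\in\mathcal S,\ t>0 .
\end{equation}
Indeed, \eqref{matrix} at time $2t$ with $F'=F$ gives convergence of the norms, so $T^\omega_\eps(t)\pi^\omega_\eps F\to T(t)F$. The general case then follows from the density of $\mathcal S$ and the contraction property.

Let $F=\varphi f$ and $F'=\varphi'f'$, with $f,f'\in\mathcal C$ and $\varphi'\ge0$. Take $n=1$ and $f_1=f$. Define finite measures on the path space by
$$
\nu_\eps(\Phi)=\int\varphi'(x)f'(\tau_{x/\eps}\omega)E^\eps_x\Phi(X^\eps,I^\eps)\,dx,\qquad
\nu(\Phi)=\int\varphi'(x)\,\E\big[f'\,\mathsf E_{x,\cdot}\Phi(X,I)\big]\,dx .
$$
We claim that a.s.\ $\nu_\eps\to\nu$ weakly for all $\varphi'$. The argument is that of Maker's ergodic theorem \cite{Ma}. Give the path space a translation invariant metric. Let $\Delta_r(\omega)$ be the supremum, over $\eps\le r$, of the bounded Lipschitz distance between the law of $(X^\eps,I^\eps)$ under $P^\eps_0$ and its limit. By Theorem \ref{t_ip}, $\E\Delta_r\to0$ as $r\to0$. The process started at $x$ in the medium $\omega$ is a translate of the process started at $0$ in the medium $\tau_{x/\eps}\omega$. So for bounded Lipschitz $\Phi$ and $\eps\le r$, replacing $E^\eps_x\Phi(X^\eps,I^\eps)$ by $\mathsf E_{x,\tau_{x/\eps}\omega}\Phi(X,I)$ changes $\nu_\eps(\Phi)$ by at most
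$$
C\int\varphi'(x)\Delta_r(\tau_{x/\eps}\omega)\,dx\ \longrightarrow\ C\,\E\Delta_r\int\varphi'\,dx .
$$
After the replacement the ergodic theorem applies, because $\mathsf E_{x,\omega}\Phi(X,I)$ is bounded and uniformly Lipschitz in $x$. A countable convergence determining family of functionals $\Phi$ proves the claim.

For $\theta\in C_c(0,\infty)$ consider
$$
\Phi(X,I)=\int_0^{\sigma_O}\theta(t)\varphi(X_t)\,dI_t
$$
on the closed set of paths for which $I$ has Lipschitz constant at most $\|f\|_\infty$. This functional is bounded. It is continuous at every path whose exit times from $O$ and from $\overline O$ coincide. We check that this is so $\nu$-a.e. Fix a continuous path $w$. Suppose that, for some rational $t$, the path $x+w$ meets $\partial O$ at a time $s\le t$ and stays in $\overline O$ on $[0,t]$. Then $x$ belongs to the closed set
$$
\Sigma_t=\{x':x'+w([0,t])\subset\overline O\}\subset\overline O-w(s).
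$$
By \eqref{condO}, $x$ is not a density point of $\Sigma_t$. Such points $x$ form a null set.

Hence $\nu_\eps(\Phi)\to\nu(\Phi)$. This is \eqref{matrix} integrated against $\theta(t)\,dt$. By the spectral theorem both sides of \eqref{matrix} have $t$-derivatives bounded by $C/t$, so the convergence holds for each $t>0$.
\end{proof}

\section{Spectrum of the limit operator}

The spectral inclusion of \cite{APZ} now extends to every medium. The reverse inclusion can fail even for regular blocks, see \cite{CCV2}.

\begin{corollary}
For a.e.\ $\omega$, $\ \mathrm{dist}(\lambda,\sigma(-A^\omega_\eps))\to0$ for every $\lambda\in\sigma(-A)$.
\end{corollary}

\begin{proof}
Given $\delta>0$, choose $F\in L^2(O\times\DD)$ whose spectral measure for $-A$ charges $(\lambda-\delta,\lambda+\delta)$. A diagonal argument gives a family $u_\eps\to F$. By Theorem \ref{t_main}, $\|T^\omega_\eps(t)u_\eps\|^2\to\|T(t)F\|^2$ for all $t>0$. Thus the Laplace transforms of the spectral measures of $u_\eps$ converge, and the measures converge weakly. They charge $(\lambda-\delta,\lambda+\delta)$ for all small $\eps$.
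\end{proof}

\section{Appendix 1. Proofs of Propositions \ref{p_max} and \ref{p_cont}}

A dot denotes the derivative $\eps\,\partial_\eps$. We put $\eps_j=2^{-j}$ and $J_j=[\eps_{j+1},\eps_j]$ for $j\ge0$.

Call a family $y_\eps$, continuously differentiable in $\eps\in(0,1]$ with values in $L^2(\Omega)$, \emph{negligible} if
$\int_0^1(\|y_\eps\|^2+\|\dot y_\eps\|^2)\,d\eps/\eps<\infty$.
For such a family
$$
\sup_{\eps\le r}|y_\eps|^2\le\int_0^r(|y_\eps|^2+|\dot y_\eps|^2)\,\frac{d\eps}\eps\quad\text{a.s.},
$$
so $\sup_{\eps\le r}|y_\eps|\to0$ a.s.\ and in $L^2(\Omega)$ as $r\to0$.

Fix $m:\Omega\to[\lambda,\infty]$, and give $\HH_m$ the inner product $(\cdot,\cdot)_m=(\cdot,\cdot)_{m,1}$. Define a self-adjoint operator $B$ in $\HH_m$ by $(Bu,\phi)_m=\E[\chi\nabla u\cdot\nabla\phi]$. Then $0\le B\le1$ and $\ker B=K\cap\HH_m$. With $s=\eps^{-2}-1$ we have $(u,\phi)_{m,\eps}=((1+sB)u,\phi)_m$. Put
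$$
Q_\eps=(1+sB)^{-1},\qquad N_\eps=\eps^{-1}B^{1/2}Q_\eps .
$$
Since $0\le\eps^{-2}BQ_\eps\le1$, we have $0\le N_\eps\le1$. Differentiation gives $\dot Q_\eps=2N_\eps^2$ and $\dot N_\eps=(2\eps^{-2}BQ_\eps-1)N_\eps$. Also $\int_0^\infty\beta(1+s\beta)^{-2}ds\le1$ for $\beta\ge0$. By the spectral theorem, for $U\in\HH_m$,
\begin{equation}\label{square}
\|\dot Q_\eps U\|_m\le2\|N_\eps U\|_m,\qquad\|\dot N_\eps U\|_m\le\|N_\eps U\|_m,\qquad
\int_0^1\|N_\eps U\|_m^2\,\frac{d\eps}\eps\le\frac12\|U\|_m^2 .
\end{equation}

\begin{lemma}\label{l_max}
For all $U\in\HH_m$ we have $\big\|\sup_\eps|Q_\eps U|\,\big\|\le C\lambda^{-1/2}\|U\|_m$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
We first treat the values $\eps_j$, using the linearization of Kolmogorov, Seliverstov and Plessner. Let $\psi_0,\ldots,\psi_p\in L^2(\Omega)$ be nonnegative. Put $h_j=R^m_{\eps_j}\psi_j\ge0$, $\psi=\sum\psi_j$, $h=\sum h_j$ and $s_j=4^j-1$. For all $j,k$,
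$$
(h_j,h_k)_m+s_j(Bh_j,h_k)_m=\E[\psi_jh_k].
$$
For $j<k$ we combine this identity with the one in which $j$ and $k$ are exchanged:
$$
(s_k-s_j)(h_j,h_k)_m=s_k\E[\psi_jh_k]-s_j\E[\psi_kh_j]\le s_k\E[\psi_jh_k].
$$
As $s_k\ge4s_j$, we get $(h_j,h_k)_m\le\frac43\E[\psi_jh_k]$. This also holds for $j=k$. Summation gives $\|h\|_m^2\le\frac83\E[\psi h]$, and so $\|h\|_m\le\frac83\lambda^{-1/2}\|\psi\|$.

Now take $\psi=\max_{j\le p}(Q_{\eps_j}U)_+$. Let $\psi_j$ be $\psi$ times the indicator of the event that $j$ is the first index at which the maximum is attained. Then
$$
\|\psi\|^2=\sum_j\E[\psi_jQ_{\eps_j}U]=\sum_j(h_j,Q_{\eps_j}U)_{m,\eps_j}=(h,U)_m\le\tfrac83\lambda^{-1/2}\|\psi\|\,\|U\|_m .
$$
Letting $p\to\infty$, and repeating the argument for $-U$, we obtain the bound for $\sup_j|Q_{\eps_j}U|$. Finally,
$$
\sup_\eps|Q_\eps U|\le\sup_j|Q_{\eps_j}U|+\Big(\int_0^1|\dot Q_\eps U|^2\,\frac{d\eps}\eps\Big)^{1/2},
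$$
and the last term is controlled by \eqref{square}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_max}]
(a) Put $U=R^m_1f$. Then $\|U\|_m^2\le\E[f^2/m]$ and $R^m_\eps f=Q_\eps U$, so Lemma \ref{l_max} gives the maximal inequality. Moreover $R^m_0f=Q_0U$, where $Q_0$ is the orthogonal projection onto $\ker B$. The a.s.\ convergence $Q_\eps U\to Q_0U$ is trivial for $U\in\ker B$. It holds for $U=BU'$, since $Q_\eps BU'=\eps N_\eps B^{1/2}U'$ is negligible by \eqref{square}. By Lemma \ref{l_max} it extends from the dense subspace $\ker B+\mathrm{Ran}\,B$ to all of $\HH_m$. Finally, $\chi D_\eps Q_\eps U=\chi\nabla(\eps^{-1}Q_\eps U)$ has $L^2$ norm $\|N_\eps U\|_m$, and its dot derivative has norm $\|\dot N_\eps U\|_m$. So this family is negligible.

(b) Apply the maximal inequality to $\sup_{\eps\le r}|f_\eps-f|$, and let $r\to0$.

(c), (d) For $0\le Z\in L^1(\Omega)$, integration by parts in time gives
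\begin{equation}\label{kill}
R^{1+Z}_\eps Z=\int_0^\infty e^{-t}E^\eps_0\Big[1-e^{-\int_0^tZ(\eta^\eps_s)ds}\Big]dt
\ \ge\ \tfrac12e^{-\T}E^\eps_0\Big[1\wedge\int_0^\T Z(\eta^\eps_s)\,ds\Big].
\end{equation}
Part (a), with $m=1+Z$ and $f=Z$, yields
$$
\E\sup_\eps\Big(E^\eps_0\Big[1\wedge\int_0^\T Z(\eta^\eps_s)\,ds\Big]\Big)^2\le Ce^{2\T}\E Z .
$$
The supremum is monotone in $Z$. It therefore tends to $0$ a.s.\ along any decreasing sequence of functions $Z$ whose means tend to $0$. The choice $\sup_{\eps\le r}Z_\eps$ gives (c). The choice $(Z-n)_+$ gives (d), because the contribution of $Z\wedge n$ is $n$-Lipschitz in time.
\end{proof}

To bound a function along a whole trajectory we need a capacity estimate.

\begin{lemma}\label{l_hit}
For $Y\in H^1(\Omega)$, $\delta>0$ and $j\ge0$,
$$
\Big\|\sup_{\eps\in J_j}P^\eps_0\Big(\operatorname*{ess\,sup}_{t\le\T}|Y(\eta^\eps_t)|>\delta\Big)\Big\|\le Ce^\T\delta^{-1}\|Y\|_{1,\eps_j}.
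$$
\end{lemma}

\begin{proof}
Let $Z=n\mathbf 1_{\{|Y|>\delta\}}$ and $z_\eps=R^{1+Z}_\eps Z$. This function minimizes $\|z\|_{1,\eps}^2+\E[Z(1-z)^2]$. Comparison with $1\wedge(|Y|/\delta)$ gives $\|z_\eps\|_{1,\eps}\le2\delta^{-1}\|Y\|_{1,\eps_j}$ for $\eps\in J_j$. Since $\dot D_\eps=-\chi D_\eps$, differentiation of the equation gives
$$
(\dot z_\eps,\phi)_{1+Z,\eps}=2\E[\chi D_\eps z_\eps\cdot D_\eps\phi].
$$
Hence $\|\dot z_\eps\|\le2\|z_\eps\|_{1,\eps}$, and $\|\sup_{J_j}z_\eps\|\le C\delta^{-1}\|Y\|_{1,\eps_j}$. Now use \eqref{kill} and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_cont}]
Let $U=U_k$. Choose $U^{(p)}$ with continuous realizations such that $\|U^{(p)}-U\|_{H^1(\Omega)}\le4^{-p}$. By Lemma \ref{l_hit}, a.s., for all $j$ and $\T$,
$$
\sum_p\ \sup_{\eps\in J_j}P^\eps_0\Big(\max_{t\le\T}\big|(U^{(p+1)}-U^{(p)})(\eta^\eps_t)\big|>2^{-p}\Big)<\infty .
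$$
These events are open in the space of paths of $X^\eps/\eps$. By (F3) their probabilities are lower semicontinuous in $\eps$, so the suprema do not change if irrational $\eps$ are included. Thus $U^{(p)}(\eta^\eps)$ converges locally uniformly in time to a continuous modification of $U(\eta^\eps)$. The convergence is uniform in probability over $\eps\in J_j$.

Similarly, approximate $y\mapsto f_l(\tau_y\omega)$ a.e.\ by uniformly bounded continuous functions. The Gaussian bounds in (F3) show that the corresponding integrals approximate $I^\eps$ uniformly in probability over $\eps\in J_j$. All the approximating processes are continuous functionals of $X^\eps/\eps$. The continuity in $\eps$ now follows from (F3).
\end{proof}

\section{Appendix 2. The corrector. Proof of Proposition \ref{p_corr}}

Here $m=1+|\Gamma|^2$, and $B,Q_\eps,N_\eps$ act in $\HH_m$.

\smallskip
\emph{Step 1. A square function estimate.}
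Since $|\E[\chi\xi\cdot\nabla\phi]|\le|\xi|\,\|B^{1/2}\phi\|_m$, there is $\zeta\in\HH_m$ such that $\E[\chi\xi\cdot\nabla\phi]=(B^{1/2}\zeta,\phi)_m$ for all $\phi\in\HH_m$. As $\E\nabla\phi=0$, we have $\E[\sqrt{a_\eps}\,\xi\cdot D_\eps\phi]=\eps s\,\E[\chi\xi\cdot\nabla\phi]$. So \eqref{corr} means that
\begin{equation}\label{vform}
v_\eps=-\eps s\,Q_\eps B^{1/2}\zeta=-(1-\eps^2)N_\eps\zeta .
\end{equation}
By \eqref{square},
\begin{equation}\label{vsq}
\int_0^1\big(\|v_\eps\|_m^2+\|\dot v_\eps\|_m^2\big)\,\frac{d\eps}\eps<\infty .
\end{equation}
In particular $\sqrt m\,v_\eps$ is negligible, and $\E\sup_{\eps\le r}m|v_\eps|\to0$ as $r\to0$. By Proposition \ref{p_max}(c), the integral in \eqref{corr2} is $o_P(1)$.

\smallskip
\emph{Step 2. The maximum of the corrector.}
From \eqref{vform} and $\partial_s(sQ_\eps)=Q_\eps^2$ we get $\eps\,\partial_\eps(v_\eps/\eps)=2\eps^{-1}Q_\eps N_\eps\zeta$. Hence, for $\delta>0$ and $\eps\in J_j$,
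$$
|v_\eps|\le\delta+Y_j,\qquad Y_j=(|v_{\eps_j}|-\delta)_++2\int_{J_j}|Q_rN_r\zeta|\,\frac{dr}r .
$$
We claim that $\sum_j\|Y_j\|^2_{1,\eps_j}<\infty$. For $r\in J_j$,
$$
\|Q_rN_r\zeta\|^2_{1,\eps_j}\le\|Q_rN_r\zeta\|_{m,r}^2=(N_r\zeta,Q_rN_r\zeta)_m\le\|N_r\zeta\|_m^2 ,
$$
so \eqref{square} takes care of the integrals. Next, test \eqref{corr} with $\phi=\mathrm{sign}(v_\eps)(|v_\eps|-\delta)_+$. Since $D_\eps\phi=0$ a.e.\ on $\{|v_\eps|\le\delta\}$, we obtain
$$
\|\phi\|_{m,\eps}\le|\xi|\,\mathbf P(|v_\eps|>\delta)^{1/2}\le|\xi|\,\delta^{-1}\|v_\eps\| .
$$
Finally $\|v_{\eps_j}\|^2\le C\int_{J_j}(\|v_\eps\|^2+\|\dot v_\eps\|^2)\,d\eps/\eps$, which is summable by \eqref{vsq}. This proves the claim. Lemma \ref{l_hit} now gives
$$
\sum_j\E\sup_{\eps\in J_j}P^\eps_0\Big(\max_{t\le\T}|v_\eps(\eta^\eps_t)|>2\delta\Big)^2<\infty ,
$$
and \eqref{corr2} follows.

\smallskip
\emph{Step 3. A pointwise energy estimate.}
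Let $g\in H^1(\Omega)$ be bounded with bounded gradient. Put
$$
u_\eps=v_\eps-\eps g,\qquad\rho=\chi(\xi+\nabla g)-\Gamma,\qquad\rho_\eps=\rho+\eps(1-\chi)(\xi+\nabla g).
$$
Then $\Gamma_\eps-\Gamma=D_\eps u_\eps+\rho_\eps$. The choice of $m$ ensures that
\begin{equation}\label{rho}
|\rho|+|\rho_\eps|+|\dot\rho_\eps|\le C_g\sqrt m ,
\end{equation}
where $C_g$ depends only on $g$ and $\xi$. Since $\Gamma$ belongs to \eqref{sol}, $\E[\Gamma\cdot D_\eps\phi]=0$, and \eqref{corr} becomes
\begin{equation}\label{ueq}
\E\big[m(u_\eps+\eps g)\phi+(D_\eps u_\eps+\rho_\eps)\cdot D_\eps\phi\big]=0,\qquad\phi\in\HH_m .
\end{equation}
Define $y_\eps\in\HH_m$ by
$$
(y_\eps,\phi)_{m,\eps}=\E[u_\eps\rho_\eps\cdot D_\eps\phi],\qquad\phi\in\HH_m .
$$
By \eqref{rho} this is well defined, and $\|y_\eps\|_{m,\eps}\le C_g\|u_\eps\|_m$. Differentiation gives
$$
(\dot y_\eps,\phi)_{m,\eps}=\E\big[(2\chi D_\eps y_\eps+\dot u_\eps\rho_\eps+u_\eps\dot\rho_\eps-\chi u_\eps\rho_\eps)\cdot D_\eps\phi\big],
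$$
so $\|\dot y_\eps\|_{m,\eps}\le4C_g(\|u_\eps\|_m+\|\dot u_\eps\|_m)$. In view of \eqref{vsq}, the family $y_\eps$ is negligible. We claim that, a.s.,
\begin{equation}\label{key}
R^m_\eps\big(|\Gamma_\eps-\Gamma|^2\big)\le R^m_\eps\big(|\rho_\eps|^2\big)-2y_\eps+\eps^2\|g\|_\infty^2 .
\end{equation}

To prove this, fix $\eps$ and write $u=u_\eps$ and $D=D_\eps$. Let $\psi\ge0$ be bounded, and let $h=R^m_\eps\psi$. Then $h$ is bounded and nonnegative, and $\E[mh]=\E\psi$. Let $u_n$ be the truncation of $u$ at the levels $\pm n$. The function $\Phi=uu_n-\frac12u_n^2$ is nonnegative, belongs to $\HH_m$, and satisfies $D\Phi=u_nDu$. Taking $\phi=u_nh$ in \eqref{ueq}, we get
$$
\E\big[h(|Du_n|^2+\rho_\eps\cdot Du_n)\big]+\E[u_n\rho_\eps\cdot Dh]+\E[D\Phi\cdot Dh]+\E[mh(u+\eps g)u_n]=0 .
$$
By the equation for $h$, $\E[D\Phi\cdot Dh]=\E[\psi\Phi]-\E[mh\Phi]\ge-\E[mh\Phi]$. So the sum of the last two terms is at least
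$$
\E\big[mh(\tfrac12u_n^2+\eps gu_n)\big]\ge-\tfrac12\eps^2\|g\|_\infty^2\,\E\psi .
$$
Let $n\to\infty$, which is allowed since $u\rho_\eps\in L^2(\Omega)^d$. We have $\E[u\rho_\eps\cdot Dh]=(y_\eps,h)_{m,\eps}=\E[\psi y_\eps]$, and $2(|Du|^2+\rho_\eps\cdot Du)\ge|Du+\rho_\eps|^2-|\rho_\eps|^2$. Therefore
$$
\E\big[h|\Gamma_\eps-\Gamma|^2\big]\le\E\big[h|\rho_\eps|^2\big]-2\E[\psi y_\eps]+\eps^2\|g\|_\infty^2\E\psi .
$$
Since $R^m_\eps$ is symmetric and $\psi$ is arbitrary, this is \eqref{key}.

\smallskip
\emph{Step 4. Conclusion.}
We have $|\rho_\eps|^2\le|\rho|^2+\eps^2\|\xi+\nabla g\|_\infty^2$, and $\E[|\rho|^4/m]<\infty$ by \eqref{rho}. So \eqref{key}, Proposition \ref{p_max}(a) and the negligibility of $y_\eps$ yield
$$
\limsup_{\eps\to0}R^m_\eps\big(|\Gamma_\eps-\Gamma|^2\big)\le R^m_0\big(|\rho|^2\big)\quad\text{a.s.}
$$
Testing the equation for $R^m_0(|\rho|^2)$ with the constant $1$, we see that the right-hand side has mean at most $\|\rho\|^2$. The left-hand side does not depend on $g$. By \eqref{approx} it vanishes a.s. Consequently
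$$
E^\eps_0\Big[\exp\Big(-\int_0^\T m(\eta^\eps_t)\,dt\Big)\int_0^\T|\Gamma_\eps-\Gamma|^2(\eta^\eps_t)\,dt\Big]\to0\quad\text{a.s.}
$$
By Proposition \ref{p_max}(d), $\int_0^\T m(\eta^\eps_t)\,dt$ is bounded in $P^\eps_0$-probability for a.e.\ $\omega$. This proves \eqref{corr1}. \qed

\end{document}
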